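\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linktocpage,citecolor=purple,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
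\newcommand{\calZ}{\mathcal{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Div}{Div}

\title[The skeleton of a symmetric power]{The skeleton of a symmetric power:\\ A short proof via the universal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brandt and Ulirsch that the non-Archimedean skeleton of the $d$-th symmetric power of a curve is, as a colored polysimplicial complex, the $d$-th symmetric power of its skeleton, with the specialization of divisors as retraction. Knudsen's description of the universal curve supplies a smooth chart for each open cell, and the continuity of specialization glues the cells. The argument works in every characteristic. We also show that the model in the theorem has to be understood as a stack.
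\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

We work over a field $K$ that is complete for a non-trivial non-Archimedean valuation $\val$, with valuation ring $R$ and algebraically closed residue field $k$. Fix a smooth, projective, geometrically connected curve $X$ over $K$, a semistable model $\calX$ over $R$, and an integer $d\geq 0$. The dual graph $G$ of the special fiber $\calX_0$ underlies a tropical curve $\Gamma$, and there is a continuous retraction $\tau\colon X^{an}\to\Gamma$. The symmetric powers $X_d=X^d/S_d$ and $\Gamma_d=\Gamma^d/S_d$ parametrize effective divisors of degree $d$. Applying $\tau$ to each point of a divisor, as in \cite{Baker}, gives the tropicalization map $\trop\colon X_d^{an}\to\Gamma_d$.

Brandt and Ulirsch \cite{BU} study a model $\overline{\Div}{}^+_d(\calX)$ of $X_d$ in which divisors are kept away from the nodes of $\calX$ by inserting chains of rational curves. Let $\rho\colon X_d^{an}\to\Sigma(X_d)$ be the retraction onto the skeleton of this model. We reprove their main theorem, together with the polystability on which its statement rests.

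\begin{maintheorem}[Brandt--Ulirsch]\label{thm_main}
The stack $\overline{\Div}{}^+_d(\calX)$ is a polystable model of $X_d$, and there is a unique isomorphism of colored polysimplicial complexes $\mu\colon\Gamma_d\to\Sigma(X_d)$ for which the following triangle commutes:
\begin{center}
\begin{tikzcd}
& X_d^{an}\arrow[dl,"\trop"']\arrow[dr,"\rho"] & \\
\Gamma_d\arrow[rr,"\mu","\sim"'] && \Sigma(X_d)
\end{tikzcd}
\end{center}
\end{maintheorem}

In \cite{BU} it is also assumed that $k\subseteq K$ and that $\calX$ has a section. We do not need the first assumption, and the second holds by Hensel's lemma.

\subsection*{The argument}
The original proof finds local coordinates on the model through Hassett's spaces of weighted curves and their quotients by $S_d$. It then determines the strata of the special fiber by induction, and computes their monodromy and their \'etale specializations. Two observations make these steps unnecessary.

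First, a chain of rational curves can be stabilized either by a divisor or by marked points. If we put both on the curve, then forgetting either one is a smooth morphism, since points and divisors move freely in the smooth locus. The divisor can therefore be traded for marked points. These are added one at a time by passing to the universal curve, and each step just replaces one coordinate by a product of two.

Second, only the open cells have to be examined. The map $\trop$ is continuous for an elementary reason, and this forces the cells to be glued as they are in $\Gamma_d$.

Apart from Berkovich's construction of skeletons, we use the structure of analytic curves, Knudsen's stabilization theorem, and the smoothness of symmetric powers of smooth curves. No result of \cite{BU} is used.

\subsection*{Schemes and stacks}
One correction to the setting of \cite{BU} is needed. The moduli problem that defines $\overline{\Div}{}^+_d(\calX)$ is said in \cite[Proposition 3.3]{BU} to be represented by a scheme, but its objects can have automorphisms. In fact, Example~\ref{ex_stack} shows that in general no polystable scheme satisfies Theorem~\ref{thm_main}. We therefore keep the moduli problem as it is defined there, regard it as a stack, and form its skeleton by the usual descent from charts (Definition~\ref{def_skeleton}).

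\subsection*{Complements and earlier work}
The model, the indexing of cells by stable pairs, and the use of node parameters as coordinates all come from \cite{BU}. Earlier, Shen \cite[Section 6]{Shen} realized the space $\Gamma_d$ as a deformation retract of $X_d^{an}$ by dividing the skeleton of $X^d$ by $S_d$. That argument involves no model of $X_d$ and does not give the cell structure in Theorem~\ref{thm_main}. Essential skeletons of products and their quotients are treated in \cite{BM}.

The closest relatives of our charts are the Hilbert schemes of Li's expanded degenerations \cite{Li} used by Gulbrandsen, Halle, Hulek, and Zhang \cite{GHHZ}. In characteristic zero and for bipartite $G$, they identify the dual complex of a GIT quotient with a symmetric product by analyzing its strata. They also point out the finite stabilizers in their setting; for these see also \cite{Blume, AS}. Adding marked points is the standard way to obtain smooth charts of stacks of nodal curves (see \cite{Behrend} and \cite[Lemma 2.1]{BS}), and skeletons of Deligne--Mumford stacks are built from charts in \cite[Section 6]{ACP}.

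\section{Symmetric powers of tropical curves}\label{sec_tropical}

\subsection{Colored polysimplicial complexes}\label{sec_complexes}
A \emph{colored polysimplex} is a product $\Delta$ of simplices $\{l\in\R_{\geq0}^{n+1}\mid\sum l_i=c\}$ with $c>0$, together with its coordinate functions. Its interior $\mathring\Delta$ is the locus where all coordinates are positive. A \emph{colored polysimplicial complex} is glued from such cells $\Delta_F$ along face maps, which are recorded by the arrows of an index category \cite[Definition 1.4]{BU}. Each cell has a \emph{characteristic map} $j_F$ to the geometric realization.

If every $j_F$ is injective on the interior, then the arrows $F'\to F$ are exactly the face maps $i$ with $j_F\circ i=j_{F'}$. Indeed, by the axioms an arrow is determined by its face map, and every face map $i$ comes from an arrow $F''\to F$. If $j_F\circ i=j_{F'}$, then $F''$ and $F'$ have the same characteristic map, so they are isomorphic by an arrow that is the identity on the polysimplex. An isomorphism between two such complexes is thus the same as a homeomorphism that matches their characteristic maps.

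\subsection{The cells of $\Gamma_d$}\label{sec_cells}
At the node corresponding to an edge $e$ of $G$, the curve $\calX$ has an \'etale local equation $xy=a_e$, and $e$ has length $\val(a_e)$. A \emph{subdivision} $G'$ of $G$ is obtained by inserting finitely many \emph{exceptional vertices} into the edges. It has the colored polysimplex
\[
\Delta(G')=\Big\{l\in\R_{\geq0}^{E(G')}\ \Big|\ \sum_{e'\subseteq e}l_{e'}=\val(a_e)\text{ for all }e\in E(G)\Big\}.
\]
A \emph{stable pair} $\sigma=(G',m)$ consists of a subdivision and an effective divisor $m$ of degree $d$ on its vertices that is positive at each exceptional vertex. Edge lengths $l\in\Delta(G')$ place the vertices of $G'$ on $\Gamma$, so $m$ defines a continuous map
\[
\chi_\sigma\colon\Delta(G')\longrightarrow\Gamma_d .
\]
Every point of $\Gamma_d$ equals $\chi_\sigma(l)$ for a unique $\sigma$ and a unique $l\in\mathring\Delta(G')$: subdivide $G$ at the support of the divisor. The restriction of $\chi_\sigma$ to a face is the map of the pair obtained by contracting the edges of length zero. These finitely many maps are the characteristic maps of the complex $\Gamma_d$ of \cite[Section 1.3]{BU}.

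\section{Skeletons of polystable models}\label{sec_skeletons}

From now on $L$ denotes a complete, algebraically closed, valued extension of $K$, and $R_L$ is its valuation ring.

\subsection{Berkovich's construction}
A \emph{standard model} $\calZ$ is a finite product over $R$ of schemes $\Spec R[t_0,\dots,t_n]/(t_0\cdots t_n-a)$ with $0<\val(a)<\infty$. Its polysimplex $\Delta$ is the product of the simplices $\sum l_i=\val(a)$. Its \emph{origin} is the point of the special fiber where all coordinates vanish. The example we need is
\[
\calZ(G')=\Spec R\big[t_{e'}\mid e'\in E(G')\big]\Big/\Big(\prod_{e'\subseteq e}t_{e'}-a_e\ \Big|\ e\in E(G)\Big),
\]
whose polysimplex is $\Delta(G')$.

A finitely presented $R$-scheme $\calU$ is \emph{polystable} if it is \'etale locally smooth over a standard model. Let $\calU^\circ$ be the generic fiber of its formal completion; each point of $\calU^\circ$ is represented by an $R_L$-point of $\calU$ for some $L$. The special fiber $\calU_0$ is stratified by repeatedly passing to the singular locus, and its strata are smooth and connected. Berkovich constructs a retraction $\rho_\calU$ of $\calU^\circ$ onto a skeleton $\Sigma(\calU)$ with one cell for each stratum. We use two of its properties \cite[Theorems 5.2 and 5.4]{Berkovich}; see also \cite[Section 2]{Vilsmeier}.
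\begin{enumerate}[(B1)]
\item Let $t\colon\calU\to\calZ$ be smooth, and let $E$ be a connected component of the fiber over the origin. Then $E$ is a stratum, and its characteristic map $J_E\colon\Delta\to\Sigma(\calU)$ is a continuous section of $\val t\colon\calU^\circ\to\Delta$. The points of $J_E(\mathring\Delta)$ reduce into $E$, and $\rho_\calU(w)=J_E(\val t(w))$ for every $w$ that reduces into $E$.
\item A smooth morphism of polystable schemes commutes with the retractions. It maps each stratum onto an open subset of a stratum, compatibly with their polysimplices and characteristic maps.
\end{enumerate}
The retraction is lifted along \'etale maps from the schemes $\calZ\times\G_m^r$, where it sends $w$ to the monomial norm with weights $\val t(w)$ on $\calZ$ and $0$ on $\G_m^r$. In particular, (B2) is part of the construction for \'etale morphisms \cite[Theorem 5.2(vii)]{Berkovich}. A smooth morphism is locally an \'etale one followed by a projection $\calU\times\G_m^r\to\calU$, and for these (B2) follows from the monomial description.

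\subsection{Descent from charts}

\begin{definition}\label{def_skeleton}
Let $\calM$ be a stack over $R$ whose generic fiber is a scheme $Y$. A \emph{chart} is a representable smooth morphism $\phi\colon\calU\to\calM$ from a polystable scheme; it induces a map $\phi\colon\calU^\circ\to Y^{an}$. We call $\calM$ a \emph{polystable model} of $Y$ if charts cover $\calM$ and the sets $\phi(\calU^\circ)$ cover $Y^{an}$. Its \emph{retraction} is the map $\rho\colon Y^{an}\to Y^{an}$ with
\begin{equation}\label{eq_descent}
\rho\circ\phi=\phi\circ\rho_\calU\qquad\text{for all charts }\phi .
\end{equation}
The image of $\rho$ is the \emph{skeleton}. It has one cell for each stratum of $\calM_0$, with characteristic map $\phi\circ J_E$, where $E$ is a stratum of a chart lying over the given one.
\end{definition}

There is at most one such $\rho$, and its existence will come out of the proof. The stratification of $\calM_0$ makes sense because it is local in the smooth topology. Two choices of $E$ have overlapping images, so (B2), applied to the fiber product of the two charts, identifies their characteristic maps. For a proper polystable scheme, (B2) shows that we recover Berkovich's skeleton. Restricted to \'etale charts, \eqref{eq_descent} is the rule used in \cite[Section 2]{BU}.

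\section{Skeletons of symmetric powers}\label{sec_proof}

\subsection{The model}
An \emph{expansion} of $\calX$ over an $R$-scheme $S$ is a proper nodal curve $C\to S$ with an $S$-morphism $C\to\calX_S$ of the following kind. Each geometric fiber of $C$ is obtained from that of $\calX_S$ by replacing some nodes by chains of projective lines, and the morphism contracts these chains. Their components are called \emph{exceptional}.

\begin{definition}
The stack $\calM=\overline{\Div}{}^+_d(\calX)$ parametrizes pairs $(C,D)$, where $C$ is an expansion and $D$ is a relative effective Cartier divisor of degree $d$ that lies in the smooth locus $C^{sm}$ and meets every exceptional component of every geometric fiber.
\end{definition}

This is the fiber product in \cite[Definitions 3.1 and 3.4]{BU}. The auxiliary weighted sections used there lift uniquely to any expansion, so they can be dropped from the data. The generic fiber of $\calM$ is $X_d$. A geometric point $(C,D)$ of $\calM_0$ has a \emph{type}, namely the stable pair formed by the dual graph of $C$ and the multidegree of $D$.

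A function $t$ on $S$ is a \emph{parameter} for a node of a fiber of $C\to S$ if an \'etale neighborhood of this node is \'etale over $\{xy=t\}\subseteq\A^2_S$. Parameters are preserved by base change.

\subsection{Marked points}
By Hensel's lemma we may fix disjoint sections $s=(s_1,\dots,s_r)$ of $\calX^{sm}$ that make $\calX$ a stable pointed curve. They lift to every expansion. Let $\calB_n$ parametrize expansions with $n$ further sections of $C^{sm}$, disjoint from each other and from $s$, such that every exceptional component carries at least one of them. These are stable pointed curves.

We recall Knudsen's theorem \cite[Section 2]{Knudsen}; see also \cite[Chapter X, Section 8]{ACG}. Let $C\to S$ be a stable pointed curve.
\begin{enumerate}[(K1)]
\item Giving a stable curve with one more marked point, together with a contraction to $C$, is equivalent to giving an arbitrary section $q$ of $C\to S$. This equivalence commutes with base change. We write $C^q$ for the curve attached to $q$.
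\item If $q$ avoids the markings, then $C^q\to C$ is an isomorphism away from the nodes met by $q$. Suppose that near such a node $C$ is given by $xy=\alpha\beta$ and $q$ by $(x,y)=(\alpha,\beta)$. Then $C^q$ is given there by the two patches
\[
xz'=\alpha\qquad\text{and}\qquad zy=\beta,
\]
glued by $zz'=1$, $x=\alpha z$, and $y=\beta z'$. The new marked point is $z=1$.
\end{enumerate}
Forgetting the last point of an object of $\calB_{n+1}$ contracts at most one exceptional component in each fiber, and contracts it to a node. So (K1) and (K2) show that \emph{$\calB_{n+1}$ is the universal curve over $\calB_n$ with its marked sections removed}. Since $\calB_0=\Spec R$, all $\calB_n$ are schemes.

\begin{lemma}\label{lem_base}
Let $G'$ be a subdivision with $n$ exceptional vertices. There are an \'etale morphism $B\to\calB_n$ and a point $b\in B(k)$ such that, for the induced expansion $C\to B$, the fiber $C_b$ has dual graph $G'$ and its nodes have parameters $t_{e'}$ that define an \'etale morphism $t\colon B\to\calZ(G')$.
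\end{lemma}

\begin{proof}
For $G'=G$ take $B=\Spec R$ and $t_e=a_e$. Suppose that $B$ has been found for $G'$, and let $G''$ arise by cutting an edge $f$ of $G'$ into $f_1$ and $f_2$. Choose an \'etale neighborhood $(B',b')$ of the node $f$ in $C$ that avoids the markings and is \'etale over
\[
\{\alpha\beta=t_f\}=B\times_{\calZ(G')}\calZ(G''),\qquad\text{where }\alpha=t_{f_1}\text{ and }\beta=t_{f_2}.
\]
Then $B'$ is \'etale over both $\calB_{n+1}$ and $\calZ(G'')$. The expansion over $B'$ is $(C\times_BB')^q$, where $q$ is the tautological section, given locally by $(x,y)=(\alpha,\beta)$. By (K2) its fiber over $b'$ has dual graph $G''$, the two new nodes have parameters $\alpha$ and $\beta$, and the other nodes keep theirs.
\end{proof}

\subsection{Trading marked points for a divisor}
Fix $B$, $b$, and $C$ as in Lemma~\ref{lem_base} for each $G'$. Relative effective divisors of degree $d$ in $C^{sm}$ are parametrized by the $d$-th symmetric power of $C^{sm}$ over $B$, which is smooth over $B$ \cite[Section 9.3]{BLR}. Let $\calW=\calW(G')$ be the locus where the divisor $D$ meets every exceptional component. It is open, since this condition says that $\omega_{C/B}(\sum s_i+D)$ is ample on the fiber. We obtain morphisms
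\[
\calZ(G')\xleftarrow{\ \ t\ \ }\calW\xrightarrow{\ \ u\ \ }\calM ,
\]
where $t$ is smooth and $u$ forgets the marked points. For a stable pair $\sigma=(G',m)$, let $E_\sigma\subseteq\calW_b$ be the locus of divisors of multidegree $m$ on $C_b$.

\begin{proposition}\label{prop_chart}
The morphism $u$ is a chart. The locus $E_\sigma$ is a connected component of the fiber of $t$ over the origin, and $u(E_\sigma)$ is the locus of type $\sigma$ in $\calM_0$. Every $R_L$-point of $\calM$ whose reduction has type $\sigma$ lifts to an $R_L$-point of $\calW$ that reduces into $E_\sigma$.
\end{proposition}

\begin{proof}
The scheme $\calW$ is polystable because $t$ is smooth. Let $S\to\calM$ be given by $(C',D')$. The $n$-tuples of points that make $C'$ an object of $\calB_n$ form an open subscheme $Q$ of the $n$-th power of $(C')^{sm}$ over $S$, again because ampleness is open. We have
\[
S\times_\calM\calW=Q\times_{\calB_n}B,
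\]
since both sides parametrize a point of $S$, a point of $B$, and an isomorphism between the two expansions. The right side is \'etale over $Q$ and hence smooth over $S$. So $u$ is a chart.

The point $b$ is isolated in the fiber of $B$ over the origin, and $E_\sigma$ is open and closed in $\calW_b$. Moreover $E_\sigma$ is connected, being a product of symmetric powers of the connected components of $C_b^{sm}$. This proves the second claim.

Over an algebraically closed field, an expansion of $\calX_0$ is determined up to isomorphism by its subdivision of $G$. Hence every point of type $\sigma$ with values in such a field lifts to $E_\sigma$, which gives the third claim. The last one follows from Hensel's lemma, as $u$ is smooth.
\end{proof}

\subsection{The tropicalization map}
A point of $X_d^{an}$ is represented by a divisor $D=p_1+\dots+p_d$ with $p_i\in X(L)$, and $\trop(D)=\tau(p_1)+\dots+\tau(p_d)$. Any two representatives agree over a common valued extension, so this is well defined.

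\begin{lemma}\label{lem_trop}
\begin{enumerate}[(i)]
\item The map $\trop$ is continuous.
\item Every $D\in X_d(L)$ extends to an $R_L$-point of $\calM$.
\item If such an extension has reduction of type $\sigma$ and node parameters $t_{e'}\in R_L$, then $\trop(D)=\chi_\sigma(\val t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $(X^d)^{an}\to X_d^{an}$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. Its composite with $\trop$ is the continuous map $(X^d)^{an}\to\Gamma^d\to\Gamma_d$.

(ii) Start with $C=\calX_{R_L}$, and extend the $p_i$ to sections. If some $p_i$ reduces to a node, replace $C$ by $C^{p_i}$. By (K2) this inserts one exceptional component, which carries $p_i$ in its smooth locus, and changes nothing else. After at most $d$ steps all $p_i$ lie in $C^{sm}$.

(iii) Let $C$ be the expansion. By the structure theory of analytic curves \cite[Sections 3 and 4]{BPR}, the skeleton of $C$ is its dual graph with edge lengths $\val t_{e'}$, and a point that reduces to a smooth point of a component retracts to the vertex of that component. Each exceptional chain gives a path joining the two ends of the annulus over a node of $\calX$, so this skeleton is a subdivision of $\Gamma$. Now apply this to each $p_i$.
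\end{proof}

The formula in (iii) is how $\trop$ is defined in \cite[Section 3.3]{BU}, so the two definitions agree.

\subsection{Proof of Theorem~\ref{thm_main}}
By Proposition~\ref{prop_chart} and Lemma~\ref{lem_trop}(ii), the charts $\calW(G')$ cover $\calM_0$ and $X_d^{an}$, and hence all of $\calM$. So $\calM$ is a polystable model. For $\sigma=(G',m)$, let $J_\sigma\colon\Delta(G')\to\calW^\circ$ be the characteristic map of $E_\sigma$ given by (B1). We define a map of sets $\mu\colon\Gamma_d\to X_d^{an}$, one open cell at a time, by
\[
\mu\big(\chi_\sigma(l)\big)=u\big(J_\sigma(l)\big)\qquad\text{for }l\in\mathring\Delta(G').
\]

\emph{The retraction.} Let $\phi\colon\calU\to\calM$ be any chart, and represent a point of $\calU^\circ$ by $y\in\calU(R_L)$. Let $\sigma$ be the type of the reduction of $\phi(y)$, and lift $\phi(y)$ to a point $w\in\calW(R_L)$ that reduces into $E_\sigma$. The pair $(y,w)$ is a point of $\calU\times_\calM\calW$, which is smooth over both factors. Applying (B2) to the two projections, then (B1), and then Lemma~\ref{lem_trop}(iii), we find
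\[
\phi\big(\rho_\calU(y)\big)=u\big(\rho_\calW(w)\big)=u\big(J_\sigma(\val t(w))\big)=\mu\big(\trop(\phi(y))\big).
\]
This is \eqref{eq_descent} for the map $\mu\circ\trop$. Therefore the retraction exists, and $\rho=\mu\circ\trop$.

\emph{The gluing.} For $l\in\mathring\Delta(G')$ the point $J_\sigma(l)$ reduces into $E_\sigma$, so Lemma~\ref{lem_trop}(iii) gives
\[
\trop\big(u(J_\sigma(l))\big)=\chi_\sigma(l).
\]
Thus $\trop\circ\mu$ is the identity. By Lemma~\ref{lem_trop}(i) both sides of the last equation are continuous in $l$, so it holds on all of $\Delta(G')$. Since $\rho_\calW$ fixes the image of $J_\sigma$, we obtain
\begin{equation}\label{eq_cells}
u\circ J_\sigma=\rho\circ u\circ J_\sigma=\mu\circ\trop\circ\, u\circ J_\sigma=\mu\circ\chi_\sigma\qquad\text{on }\Delta(G').
\end{equation}
The finitely many compact cells cover the Hausdorff space $\Gamma_d$, so \eqref{eq_cells} shows that $\mu$ is continuous. It has the continuous left inverse $\trop$, and is therefore a homeomorphism onto $\mu(\Gamma_d)=\rho(X_d^{an})=\Sigma(X_d)$.

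\emph{The cells.} The sets $u(E_\sigma)$ partition $\calM_0$ by Proposition~\ref{prop_chart}. Each of them is open in a stratum by (B2). Since strata are connected, these sets are exactly the strata. So the characteristic maps of $\Sigma(X_d)$ are the maps $u\circ J_\sigma$, and by \eqref{eq_cells} and Section~\ref{sec_complexes} the map $\mu$ is an isomorphism of colored polysimplicial complexes. It is unique because $\trop$ is surjective. \qed

\section{Complements}

Neither of the following points is used above.

\begin{example}[The model cannot be a scheme]\label{ex_stack}
Let $K=k(\!(\varpi)\!)$ and $d=2$, and suppose that $\calX$ has a node $xy=\varpi$. On the annulus $0<\val(x)<1$ over this node, the equation $x^2=\varpi$ defines a $K$-rational point of $X_2$. Its tropicalization is twice the midpoint of the edge, and has coordinates $(\frac12,\frac12)$ in its open cell. On a proper polystable scheme, however, a $K$-rational point extends to an $R$-point and lifts to an \'etale chart, so its retraction has integer coordinates. Hence no such scheme satisfies Theorem~\ref{thm_main}.

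The stack $\calM$ avoids this obstruction because the divisor extends only after adjoining $\sqrt\varpi$. It then reduces to $z^2=1$ on an exceptional component, and this pair has the automorphism group scheme $\boldsymbol{\mu}_2$. In characteristic $2$ that group is not reduced, which is why we use smooth charts instead of \'etale ones.
\end{example}

\begin{remark}[The homotopy]
As for schemes, $\rho$ is a strong deformation retraction. Berkovich's homotopy on $\calZ\times\G_m^r$ comes from the torus action and commutes with the projections that forget factors $\G_m$. Hence (B2) holds for the whole homotopy. Two extensions of a divisor in $X_d(L)$ have the same vertex set by Lemma~\ref{lem_trop}(iii), so they are isomorphic by \cite[Theorem 4.11]{BPR}. Two points of charts with the same image in $X_d^{an}$ therefore lift to the fiber product of these charts, and the homotopies descend to $X_d^{an}$. The result is continuous, since finitely many compact spaces $\calW(G')^\circ$ cover $X_d^{an}$.
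\end{remark}

\begin{thebibliography}{GHHZ21}

\bibitem[ACG11]{ACG}
E.~Arbarello, M.~Cornalba, and P.~A. Griffiths, \emph{Geometry of algebraic curves. Volume II}, Grundlehren Math. Wiss., vol.~268, Springer, 2011.

\bibitem[ACP15]{ACP}
D.~Abramovich, L.~Caporaso, and S.~Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 765--809.

\bibitem[AS26]{AS}
V.~Arena and T.~D. Song, \emph{Logarithmic Hilbert schemes of curves as weighted blow-ups and their integral Chow rings}, with an appendix by D.~Ranganathan, arXiv:2605.17922 (2026).

\bibitem[Bak08]{Baker}
M.~Baker, \emph{Specialization of linear systems from curves to graphs}, Algebra Number Theory \textbf{2} (2008), 613--653.

\bibitem[Beh97]{Behrend}
K.~Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. \textbf{127} (1997), 601--617.

\bibitem[Ber99]{Berkovich}
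V.~G. Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. \textbf{137} (1999), 1--84.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3), vol.~21, Springer, 1990.

\bibitem[Blu11]{Blume}
M.~Blume, \emph{Toric orbifolds associated to Cartan matrices}, arXiv:1110.2761 (2011).

\bibitem[BM19]{BM}
M.~V. Brown and E.~Mazzon, \emph{The essential skeleton of a product of degenerations}, Compos. Math. \textbf{155} (2019), 1259--1300.

\bibitem[BPR13]{BPR}
M.~Baker, S.~Payne, and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math., vol.~605, Amer. Math. Soc., 2013, pp.~93--121.

\bibitem[BS22]{BS}
Y.~Bae and J.~Schmitt, \emph{Chow rings of stacks of prestable curves I}, Forum Math. Sigma \textbf{10} (2022); arXiv:2012.09887.

\bibitem[BU22]{BU}
M.~Brandt and M.~Ulirsch, \emph{Symmetric powers of algebraic and tropical curves: a non-Archimedean perspective}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022); numbering as in arXiv:1812.08740.

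\bibitem[GHHZ21]{GHHZ}
M.~G. Gulbrandsen, L.~H. Halle, K.~Hulek, and Z.~Zhang, \emph{The geometry of degenerations of Hilbert schemes of points}, J. Algebraic Geom. \textbf{30} (2021); arXiv:1802.00622.

\bibitem[Knu83]{Knudsen}
F.~F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II: The stacks $M_{g,n}$}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem[Li01]{Li}
J.~Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. \textbf{57} (2001), 509--578.

\bibitem[She16]{Shen}
T.~Shen, \emph{A Lefschetz hyperplane theorem for non-Archimedean Jacobians}, arXiv:1610.02417 (2016).

\bibitem[Vil19]{Vilsmeier}
C.~Vilsmeier, \emph{A comparison of the real and non-archimedean Monge--Amp\`ere operator}, arXiv:1912.06220 (2019).

\end{thebibliography}

\end{document}
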